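\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}[theo]{Algorithm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\sfR}{\mathsf R}
\newcommand{\mx}{\mathsf x}
\newcommand{\mz}{\mathsf z}
\newcommand{\ms}{\mathsf s}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{An inverse Prym algorithm for cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
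\maketitle

\begin{abstract}
We solve the Prym--Torelli problem for cyclic coverings $y^d=b$ of a complex curve of positive genus, where the divisor of $b$ is reduced of degree $r>0$. For $d\ge3$ and $(d,r)\ne(3,3)$, we recover every such covering from its polarized Prym variety, using Taylor coefficients of order at most three of theta functions.

For $d=r=3$ we show that, in every genus, there are distinct coverings with the same Prym variety. Together with the results of Naranjo and Ortega on double coverings, this shows that the Prym map is injective if and only if $(d,r)$ is not one of $(2,2)$, $(2,4)$, $(3,3)$.
\end{abstract}

\section{Introduction}

Fix $h\ge1$, $d\ge2$ and a positive multiple $r$ of $d$. Let $\sfR_h(d,r)$ be the set of isomorphism classes of triples $(D,\eta,B)$, where $D$ is a smooth projective complex curve of genus $h$, $B$ is a reduced divisor of degree $r$ on $D$, and $\eta$ is a line bundle with $\eta^d\cong\cO_D(B)$. Such a triple defines a cyclic covering of $D$ of degree $d$, and the \emph{Prym map} $\Pr_h(d,r)$ sends it to the polarized Prym variety of the covering. The \emph{Prym--Torelli problem} asks whether this map is injective.

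For $d=2$ the answer is known. After generic results of Marcucci--Pirola \cite{MP} and Marcucci--Naranjo \cite{MN}, injectivity for $r\ge6$ was proved by Ikeda \cite{Ikeda1} for $h=1$ and by Naranjo--Ortega \cite{NO} for all $h$. For $d\ge3$, Lange and Ortega \cite{LO} proved that $\Pr_h(d,r)$ is generically finite in most cases, and we know of no injectivity result for these maps, even a generic one. Recent work on higher degrees treats other coverings: unramified ones \cite{BNOS,BS,Shatsila}, and triple coverings of elliptic curves with four branch points \cite{Nakano}.

\bigskip
In this paper we settle the problem for all $d\ge3$ and all $h\ge1$. The Prym map is injective except when $d=r=3$, and in that case it is never injective, see Theorem~\ref{thm:main}.

In Section~\ref{sec:formula} we express the rank of a cup product on the covering curve in terms of theta functions of the Prym variety alone, see Theorem~\ref{thm:rank}. Remark~\ref{rmk:NO} compares this with the method of \cite{NO}.

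In Section~\ref{sec:algorithm} we invert the Prym map, see Algorithm~\ref{alg}. We first identify the deck transformation, and then apply the rank formula at its fixed points. Those of multiplicity two and three give the base curve, see Theorem~\ref{thm:curve}, and those of multiplicity one give the branch points, see Proposition~\ref{prop:branch}. The case $d=r=4$ needs a separate argument, which is Theorem~\ref{thm:44}.

In Section~\ref{sec:injectivity} we treat the case $d=r=3$, deduce the classification, and describe the fixed points for triple coverings with six branch points.

\section{A rank formula for Prym theta functions}\label{sec:formula}

Let $(D,\eta,B)\in\sfR_h(d,r)$ and let $m=r/d=\deg\eta$. Choose $b\in H^0(\eta^d)$ with divisor $B$, and let $\pi\colon C\to D$ be the covering $y^d=b$, where $y\in H^0(\pi^*\eta)$. Let $g$ be the genus of $C$, and let $\sigma$ be the deck transformation with $\sigma^*y=\zeta y$, where $\zeta=\exp(2\pi i/d)$. Automorphisms of $C$ act on its Jacobian $J(C)$ by pull-back.

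We write tensor products by juxtaposition. For $\alpha\in J(D)$ and a line bundle $L$ on $C$, we abbreviate $L\otimes\pi^*\alpha$ to $L\alpha$. With $N=K_D\eta^{d-1}$ we have
\[
\pi_*\cO_C=\bigoplus_{j=0}^{d-1}y^j\eta^{-j},\qquad K_C=\pi^*N .
\]
Hence the tangent space $H^1(\cO_C)$ of $J(C)$ is the direct sum of the spaces $T_j=y^jH^1(\eta^{-j})$, and $\sigma$ acts on $T_j$ by $\zeta^j$. We have $\dim T_0=h$ and $\dim T_j=h-1+jm$ for $j\geq1$. Serre duality identifies $T_j^*$ with the summand $y^{d-1-j}H^0(K_D\eta^j)$ of $H^0(K_C)$. In particular, $T_{d-1}^*=H^0(N)$.

The \emph{Prym variety} $P$ is the abelian subvariety of $J(C)$ complementary to $A=\pi^*J(D)$. Its tangent space is $T=T_1\oplus\dots\oplus T_{d-1}$, and its polarization $\Xi$ is the restriction of the principal polarization. We use the following facts from \cite[Section 12.1]{BL}. The addition map $P\times A\to J(C)$ is an isogeny, and the principal polarization pulls back to the product of its restrictions. The kernel $K(\Xi)$ of the polarization is $P\cap A$. The natural map $J(C)\to\Pic^0(P)$ is surjective with kernel $A$.

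Let $\Theta\subset\Pic^{g-1}(C)$ be the divisor of effective classes. Its tangent cones are described by the following theorem.

\begin{theo}[{Riemann--Kempf, see \cite{Kempf} and \cite[Chapter VI]{ACGH}}]\label{thm:RK}
Let $M\in\Pic^{g-1}(C)$. The multiplicity of $\Theta$ at $M$ is $h^0(M)$. Up to a non-zero constant, the leading term at $M$ of a local equation of $\Theta$ is the form
\[
\beta\longmapsto\det\bigl(\beta\cup\colon H^0(M)\to H^1(M)\bigr),\qquad\beta\in H^1(\cO_C).
\]
\end{theo}

We also use a standard consequence of base change. Let $F$ be a vector bundle on $D$, and let $\alpha$ lie in the open subset of $J(D)$ where $h^0(F\alpha)$ is minimal. Then every section of $F\alpha$ extends to every first order deformation of $\alpha$, that is,
\begin{equation}\label{eq:cup}
v\cup s=0\qquad\text{for all }v\in H^1(\cO_D)\text{ and }s\in H^0(F\alpha).
\end{equation}

A \emph{theta bundle} is a line bundle on $P$ in the class $\Xi$. For $L\in\Pic^{g-1}(C)$, let $\cL_L$ be the pull-back of $\cO(\Theta)$ under the map $P\to\Pic^{g-1}(C)$, $x\mapsto Lx$. Every theta bundle has this form, and $\cL_L$ determines $L$ exactly up to translation by $A$. So for every $\alpha\in J(D)$, pulling back the equation of $\Theta$ under $x\mapsto L\alpha x$ gives a section $\theta_{L,\alpha}$ of $\cL_L$, defined up to a scalar and possibly zero.

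Given an automorphism $\tau$ of $P$, we call a theta bundle $\cL$ \emph{$\tau$-invariant} if every divisor in $|\cL|$ is stable under $\tau$. This is stronger than asking that $\tau^*\cL\cong\cL$. Part (i) of the next lemma is well known, compare \cite[Section 2]{BNR}.

\begin{lemma}\label{lem:span}
Let $L\in\Pic^{g-1}(C)$.
\begin{itemize}
\item[(i)] The sections $\theta_{L,\alpha}$, for $\alpha$ in any dense subset of $J(D)$, span $H^0(\cL_L)$.
\item[(ii)] For $\tau\in\langle\sigma\rangle$, the bundle $\cL_L$ is $\tau$-invariant if and only if $\tau^*L\cong L$.
\end{itemize}
\end{lemma}

\begin{proof}
By the seesaw principle, the pull-back of $\cO(\Theta)$ under the surjection $(\alpha,x)\mapsto L\alpha x$ is the exterior product of a line bundle on $J(D)$ with $\cL_L$. Hence we have $\theta_{L,\alpha}=\sum_i n_i(\alpha)\,l_i$ for fixed sections $n_i$ and $l_i$. The span in (i) is therefore non-zero and independent of the dense subset. Translation by an element of $K(\Xi)=P\cap A$ permutes the $\theta_{L,\alpha}$ up to scalars, so this span is stable under the theta group of $\cL_L$. That group acts irreducibly on $H^0(\cL_L)$, which proves (i).

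Suppose that $\tau^*L\cong L$. Then $\tau$ fixes every $L\alpha$, so it preserves the divisor of every non-zero $\theta_{L,\alpha}$. Thus $\tau^*\cL_L\cong\cL_L$, and each $\theta_{L,\alpha}$ lies in an eigenspace of $\tau$. As $J(D)$ is irreducible, they all lie in the same one, and by (i) $\tau$ acts on $H^0(\cL_L)$ as a scalar.

Conversely, suppose that $\cL_L$ is $\tau$-invariant. For all $\alpha\in J(D)$ and $x\in P$ we get
\[
L\alpha x\in\Theta\iff L\alpha\,(\tau^*)^{-1}x\in\Theta\iff(\tau^*L)\alpha x\in\Theta .
\]
Since $A+P=J(C)$, translation by $(\tau^*L)L^{-1}$ preserves $\Theta$. A principal polarization has trivial kernel, so $\tau^*L\cong L$.
\end{proof}

The \emph{multiplicity} $k(\cL)$ of a theta bundle $\cL$ is the least order of vanishing of its sections at $0\in P$. Let $Q(\cL)$ be the space of Taylor terms of degree $k(\cL)$ of these sections. It is a non-zero space of homogeneous forms on $T$. For $\beta\in T$ we define
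\[
\rk_\cL(\beta)=k(\cL)-\min_{q\in Q(\cL)}\mult_\beta q .
\]
These definitions involve only $P$ and $\cL$.

For $x\in C$, let $\ev_x\in H^1(\cO_C)=H^0(K_C)^*$ be the evaluation at $x$, which is defined up to a scalar. Let $\beta_x$ be its component in $T$.

\begin{theo}\label{thm:rank}
Let $L\in\Pic^{g-1}(C)$, let $\cL=\cL_L$ and let $\beta\in T$. For general $\alpha\in J(D)$ we have $k(\cL)=h^0(L\alpha)$ and
\begin{equation}\label{eq:rank}
\rk_\cL(\beta)=\operatorname{rank}\bigl(\beta\cup\colon H^0(L\alpha)\to H^1(L\alpha)\bigr).
\end{equation}
The space $Q(\cL)$ is spanned by the determinants $q_\alpha$ of these cup products, for $\alpha$ general. Moreover, we have $\rk_\cL(\beta_x)\le1$ for all $x\in C$.
\end{theo}

\begin{proof}
Let $k$ be the least value of $h^0(L\alpha)$, and let $\alpha$ attain it. By \eqref{eq:cup} for $F=\pi_*L$, the cup product with a class in $H^1(\cO_C)$ depends only on its component in $T$. So, by Theorem~\ref{thm:RK}, the form $q_\alpha$ is non-zero on $T$ and is the leading term of $\theta_{L,\alpha}$. Lemma~\ref{lem:span}(i) now gives $k(\cL)=k$, and shows that the $q_\alpha$ span $Q(\cL)$ as $\alpha$ runs over any dense open set of such values.

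In bases $s_i$ of $H^0(L\alpha)$ and $t_j$ of $H^0(K_CL^{-1}\alpha^{-1})$, the cup product with $\gamma$ has matrix $(\gamma(s_it_j))$. Suppose that it has rank $n$ for $\gamma=\beta$, and choose the bases so that this matrix is diagonal with its first $n$ entries equal to $1$. Then $q_\alpha(\beta+\gamma)$ has no terms of degree less than $k-n$ in $\gamma$, and its term of degree $k-n$ is
\[
\det\bigl(\gamma(s_it_j)\bigr)_{i,j>n}.
\]
Take $\gamma=\sum_l\beta_{x_l}$ for $k-n$ general points $x_l\in C$. This determinant becomes $\det(s_i(x_l))\det(t_j(x_l))$, which is non-zero. Hence $\mult_\beta q_\alpha=k-n$. Letting $\alpha$ run over the open set where $n$ is maximal, we obtain \eqref{eq:rank}.

Finally, the matrix of $\beta_x$ is $(s_i(x)t_j(x))$, which has rank at most one.
\end{proof}

\begin{rem}\label{rmk:NO}
For $d=2$, the proof in \cite{NO} rests on a description of the base locus of the polarization. That locus corresponds to the $L$ with $H^0(\pi_*L\otimes\alpha)\ne0$ for all $\alpha$. In large rank this can happen for semistable bundles \cite{Raynaud}, which makes the locus hard to describe. We apply Theorem~\ref{thm:rank} where $\pi_*L$ splits, so that only bundles of rank two intervene.

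The recovery of a curve from tangent cones of its theta divisor is classical, see \cite[Chapter VI]{ACGH} and \cite{KS}. For ramified double coverings, tangent cones along higher base loci were studied by Ikeda \cite{Ikeda2}.
\end{rem}

\section{The algorithm}\label{sec:algorithm}

From now on we assume $d\ge3$, and in this section also $(d,r)\ne(3,3)$. Then $r\ge4$. The integer $e=(d-1)m$ is at least $3$, with equality only for $d=r=4$. The line bundle $N$ has degree $2h-2+e\ge2h+1$, so it embeds $D$ in the space $\PP(T_{d-1})$ of lines in $T_{d-1}=H^0(N)^*$. We will recover this embedded curve, and then the divisor $B$ on it.

The first task is to find $\sigma$, and with it the spaces $T_j$. Automorphisms acting trivially on $K(\Xi)$ are used in the same way for unramified coverings in \cite{BNOS} and \cite[Section 2]{Shatsila}.

\begin{prop}\label{prop:deck}
The only automorphism of $(P,\Xi)$ that is the identity on $K(\Xi)$ and has trace $1-h+r/(\zeta-1)$ on $T$ is $\sigma$.
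\end{prop}

\begin{proof}
For a $d$-th root of unity $z\ne1$ we have $\sum_{j=0}^{d-1}jz^j=d/(z-1)$. Hence, for $\sigma^n\ne1$, the trace of $\sigma^n$ on $H^1(\cO_C)$ is
\begin{equation}\label{eq:trace}
h+\sum_{j=1}^{d-1}(h-1+jm)\zeta^{nj}=1+\frac r{\zeta^n-1}.
\end{equation}
As $\sigma$ is the identity on $A$, it has both properties.

Let $\varphi$ have both properties. The automorphism $\varphi\times\mathrm{id}$ of $P\times A$ descends to an automorphism $\psi$ of the polarized Jacobian. The trace of $\psi$ on $H^1(\cO_C)$ is $1+r/(\zeta-1)$, which is not real because $d\ge3$. Its trace on $H^1(C,\R)$ is twice the real part of this number, namely $2-r$. By Torelli's Theorem \cite[Theorem 12.1]{Milne} we have $\psi=\pm\tau^*$ for an automorphism $\tau$ of $C$, and $\tau\ne1$ since the first trace is not real.

Suppose that $\psi=-\tau^*$. By the Lefschetz formula, $\tau$ has $4-r$ fixed points, so it has none. The holomorphic Lefschetz formula then says that $\tau$ has trace $1$ on $H^1(\cO_C)$, which is a contradiction.

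So $\psi=\tau^*$, and $\tau$ has $r>0$ fixed points. Let $u\colon D\to J(D)$ be an Abel--Jacobi embedding. Since $\tau^*$ is the identity on $A$, it fixes $\pi^*H^0(K_D)$ pointwise, so the maps $u\pi\tau$ and $u\pi$ differ by a constant. This constant is zero because $\tau$ has a fixed point. Hence $\pi\tau=\pi$, so $\tau=\sigma^n$ for some $n$, and \eqref{eq:trace} gives $\tau=\sigma$.
\end{proof}

Next we describe the line bundles fixed by $\sigma$. The following lemma is standard, and it holds for all $d\geq2$.

\begin{lemma}\label{lem:split}
Let $L$ be a line bundle on $C$ with $\sigma^*L\cong L$. Then $\pi_*L=\bigoplus_{a\in\Z/d\Z}L_a$ for line bundles $L_a$, and multiplication by $y$ induces isomorphisms $L_{a-1}\eta^{-1}(S_a)\cong L_a$, where the $S_a$ are effective divisors with sum $B$. Every line bundle $L_0$ on $D$ and every decomposition $B=\sum_aS_a$ occur in this way.
\end{lemma}

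\begin{proof}
Since $\langle\sigma\rangle$ is cyclic, its action lifts to $L$. Let $L_a$ be the $\zeta^a$-eigensheaf of $\pi_*L$. Multiplication by $y$ gives non-zero maps $L_{a-1}\eta^{-1}\to L_a$, and the composite of all $d$ of them is multiplication by $b$. This proves the first claim. For the second, take $L=\pi^*L_0\bigl(\sum_{a=1}^d(d-a)\widetilde S_a\bigr)$, where $\widetilde S_a$ is the reduced preimage of $S_a$.
\end{proof}

We call the cyclic sequence of Euler characteristics $\chi_a=\chi(L_a)$ the \emph{type} of $L$. It satisfies
\begin{equation}\label{eq:type}
\deg S_a=m+\chi_a-\chi_{a-1},
\end{equation}
and $L$ has degree $g-1$ if and only if $\sum_a\chi_a=0$. Thus every sequence with sum zero and $\chi_a\ge\chi_{a-1}-m$ is the type of some $L\in\Pic^{g-1}(C)$, and the decomposition of $B$ can be prescribed freely subject to \eqref{eq:type}.

For general $\alpha$ we have $h^0(L_a\alpha)=\max(\chi_a,0)$ and $h^1(L_a\alpha)=\max(-\chi_a,0)$. So Theorem~\ref{thm:rank} gives
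\[
k(\cL_L)=\sum_a\max(\chi_a,0).
\]
Cup product with $T_j$ maps $H^0(L_a\alpha)$ to $H^1(L_{a+j}\alpha)$. For $j=d-1$ this map is given by pairing $T_{d-1}$ with the product
\begin{equation}\label{eq:block}
H^0(L_a\alpha)\times H^0(K_DL_{a-1}^{-1}\alpha^{-1})\longrightarrow H^0\bigl(N(-(B-S_a))\bigr)\subset H^0(N).
\end{equation}

We need one fact about bundles of rank two. Its case $\xi\det F=K_D$ amounts to Raynaud's theorem that a semistable bundle of rank two with $\chi=0$ has a theta divisor \cite{Raynaud}.

\begin{lemma}\label{lem:ranktwo}
Let $F$ be a vector bundle of rank two on $D$, and let $\xi\in J(D)$ satisfy $h^0(\xi\det F)\le h$. Suppose that for general $\alpha\in J(D)$ there are non-zero sections $s$ of $F\alpha$ and $t$ of $F\xi\alpha^{-1}$ with $s\wedge t=0$. Then $F$ has a line subbundle of degree at least $h$.
\end{lemma}

\begin{proof}
Suppose that it has none. The sections $s$ and $t$ generate the same line subbundle $\ell\subset F$, so both $\ell\alpha$ and $\ell\xi\alpha^{-1}$ are effective, and $0\le\deg\ell\le h-1$.

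The line subbundles of $F$ with degree in this range form a scheme of finite type, which has finitely many isolated points. For a fixed $\ell$, the $\alpha$ with $\ell\alpha$ effective form a set of dimension less than $h$. So for general $\alpha$ the subbundle $\ell$ is not an isolated point. Hence the tangent space $\operatorname{Hom}(\ell,F/\ell)=H^0(\ell^{-2}\det F)$ is non-zero.

Choose effective divisors
\[
Z_1\in|\ell\alpha|,\qquad Z_2\in|\ell\xi\alpha^{-1}|,\qquad Z_3\in|\ell^{-2}\det F|.
\]
Their sum lies in $|\xi\det F|$, which has dimension at most $h-1$. An effective divisor has only finitely many such decompositions, so the pairs $(Z_1,Z_2)$ lie in a variety of dimension at most $h-1$. But $\cO(Z_1-Z_2)=\alpha^2\xi^{-1}$ is a general point of $J(D)$, which is a contradiction.
\end{proof}

Now we identify the base curve.

\begin{theo}\label{thm:curve}
Suppose that $e\ge4$. Let $\cC$ be the set of $\beta\in T$ such that $\rk_\cL(\beta)\le1$ for all $\sigma$-invariant theta bundles $\cL$ with $k(\cL)\le3$. Then the image of $\cC$ under the projection $T\to T_{d-1}$ is the affine cone over $D$.
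\end{theo}

\begin{proof}
By Theorem~\ref{thm:rank}, the cone $\cC$ contains $\beta_x$ for all $x\in C$. The component of $\beta_x$ in $T_{d-1}=H^0(N)^*$ is the evaluation at $\pi(x)$. So the image of $\cC$ contains the cone over $D$.

For the other inclusion, let $\beta\in\cC$ and let $\gamma$ be its component in $T_{d-1}$. For $0\le n\le e-4$, consider the statement
\begin{itemize}
\item[$(*_n)$] for every effective divisor $E\le B$ of degree $n$, there is a point $p\in D$ such that $\gamma$ vanishes on $H^0(N(-E-p))$.
\end{itemize}
We need $(*_0)$. We first prove $(*_{e-4})$, and then descend.

Let $E\le B$ be effective of degree $e-4$. Put $\chi_0=-2$ and $\chi_1=2$. If $m\ge2$, let the other $\chi_a$ be zero. If $m=1$, then $d\ge5$, and we put $\chi_2=1$ and $\chi_{d-1}=-1$ and let the others be zero. In both cases the sum is zero and $\chi_a\ge\chi_{a-1}-m$ for all $a$. Since $\deg(B-E)=m+4$, there is an $L$ of this type with $S_1=B-E$. The bundle $\cL_L$ is $\sigma$-invariant by Lemma~\ref{lem:span}, and it has multiplicity $2$ or $3$.

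By \eqref{eq:rank}, cup product with $\beta$ has rank at most one for general $\alpha$. Hence so does its $2\times2$ block
\[
H^0(L_1\alpha)\longrightarrow H^1(L_0\alpha).
\]
By \eqref{eq:block}, this block is cup product with the image $\bar\gamma$ of $\gamma$ in $H^0(N(-E))^*=H^1(L_1^{-1}L_0)$. Let
\[
0\longrightarrow L_0\longrightarrow F\longrightarrow L_1\longrightarrow0
\]
be the extension with class $\bar\gamma$. Then $\chi(F)=0$. The block is the connecting map for $F\alpha$, so $H^0(F\alpha)\ne0$ for general $\alpha$.

Let $\xi=K_D(\det F)^{-1}$, which has degree zero. We have $F\xi\alpha^{-1}\cong K_D(F\alpha)^*$, so for general $\alpha$ there are non-zero sections $s$ of $F\alpha$ and $t$ of $F\xi\alpha^{-1}$. By \eqref{eq:cup}, the differential $s\wedge t\in H^0(K_D)$ pairs to zero with $H^1(\cO_D)$, so it vanishes. Lemma~\ref{lem:ranktwo} now gives a line subbundle of $F$ of degree at least $h$. As $\deg L_0=h-3$ and $\deg L_1=h+1$, this subbundle maps isomorphically onto $L_1$ or onto $L_1(-p)$ for some $p$. In both cases the extension splits over some $L_1(-p)$. This means that $\gamma$ vanishes on $H^0(N(-E-p))$, and $(*_{e-4})$ follows.

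Next assume $(*_n)$ with $1\le n\le e-4$, and let $E\le B$ be effective of degree $n-1$. The bundle $N'=N(-E)$ has degree at least $2h+3$, so every effective divisor of degree at most $4$ imposes independent conditions on its sections. For effective divisors $Z$ and $Z'$ of degree two, it follows that
\begin{equation}\label{eq:gcd}
H^0(N'(-Z))+H^0(N'(-Z'))=H^0\bigl(N'(-\gcd(Z,Z'))\bigr).
\end{equation}
Choose three distinct points $b_1,b_2,b_3$ of $B-E$. By $(*_n)$, there are points $p_i$ such that $\gamma$ vanishes on $H^0(N'(-b_i-p_i))$. The three divisors $b_i+p_i$ have degree two, so they are not all equal. Applying \eqref{eq:gcd} to two distinct ones, we see that $\gamma$ vanishes on $H^0(N'(-p))$ for some $p$. This proves $(*_{n-1})$.
\end{proof}

If $d=r=4$, then no $\sigma$-invariant theta bundle has multiplicity greater than one. In that case we use $\sigma^2$ instead. We regard $T_j^*$ as the space of linear forms on $T$ that vanish on the other summands.

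\begin{theo}\label{thm:44}
Suppose that $d=r=4$. Let $\cL$ run over the $\sigma^2$-invariant theta bundles with $k(\cL)=1$ and $Q(\cL)\subset T_3^*$. Then the spaces $Q(\cL)$ are exactly the hyperplanes $H^0(N(-p))\subset H^0(N)$ for $p\in D$.
\end{theo}

\begin{proof}
Factor $\pi$ into the double coverings $\rho\colon C\to C_1=C/\langle\sigma^2\rangle$ and $\pi_1\colon C_1\to D$. The curve $C_1$ has genus $2h+1$, and we have
\[
\pi_{1*}\cO_{C_1}=\cO_D\oplus y^2\eta^{-2},\qquad\rho_*\cO_C=\cO_{C_1}\oplus y\,\pi_1^*\eta^{-1}.
\]
For a line bundle $M$ on $C_1$ and $F=\pi_{1*}M$, this gives $\pi_*\rho^*M=F\oplus yF\eta^{-1}$.

We first show that every hyperplane occurs. Let $\ell\in\Pic^h(D)$ and $x\in C_1$, let $p=\pi_1(x)$, and write $\pi_1^*p=x+\bar x$. Put $M=\pi_1^*\ell(x)$ and $L=\rho^*M$. The bundle $F=\pi_{1*}M$ has degree $2h-1$, and it contains $\ell$ as a subbundle because $\pi_1^*\ell\to M$ does not vanish on a whole fibre. So $\pi_*L$ has a filtration by line bundles of degrees $h$, $h-1$, $h-1$, $h-2$. Hence $L$ has degree $g-1$ and $k(\cL_L)=1$, and $\cL_L$ is $\sigma^2$-invariant. We have
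\[
L=\pi^*\ell\,(\rho^*x),\qquad K_CL^{-1}=\pi^*\ell'\,(\rho^*\bar x),\qquad\text{where }\ell'=N\ell^{-1}(-p)\in\Pic^h(D).
\]
The form $q_\alpha$ is the product of the sections of $L\alpha$ and $K_CL^{-1}\alpha^{-1}$. It is therefore the section of $N$ with divisor $p+Z+Z'$, where $Z\in|\ell\alpha|$ and $Z'\in|\ell'\alpha^{-1}|$. Since $Z$ moves in a family of dimension $h$, these sections span a subspace of $H^0(N(-p))$ of dimension at least $h+1$. As $h^0(N(-p))=h+1$, we get $Q(\cL_L)=H^0(N(-p))$.

Conversely, let $\cL=\cL_L$ be as in the statement. By Lemma~\ref{lem:span}, the bundle $L$ is fixed by $\sigma^2$. Lemma~\ref{lem:split} for $\rho$ gives $\rho_*L=M_0\oplus M_1$. By \eqref{eq:type}, we may index the summands so that their Euler characteristics are $(0,0)$ or $(1,-1)$.

In the first case, for general $\alpha$ the one-dimensional spaces $H^0(L\alpha)$ and $H^1(L\alpha)$ come from the same summand. Cup product with $T_3$ exchanges the summands, so $q_\alpha$ vanishes on $T_3$. This contradicts $0\ne q_\alpha\in T_3^*$.

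So we are in the second case. Then $S_1=0$ by \eqref{eq:type}, so $L=\rho^*M$ with $M=M_0$ of degree $2h+1$. Let $F=\pi_{1*}M$ and $\xi=K_D\eta(\det F)^{-1}$. Then $\chi(F)=1$, $\deg\xi=0$, and $h^0(\xi\det F)=h^0(K_D\eta)=h$. For general $\alpha$, the space $H^0(L\alpha)$ is spanned by a section $s$ of $F\alpha$. The dual of $H^1(L\alpha)=H^1(yF\eta^{-1}\alpha)$ is spanned by a section $t$ of $K_D\eta F^*\alpha^{-1}\cong F\xi\alpha^{-1}$. The restriction of $q_\alpha$ to $T_1=yH^1(\eta^{-1})$ is $s\wedge t\in H^0(K_D\eta)$, and it vanishes by hypothesis.

By Lemma~\ref{lem:ranktwo}, the bundle $F$ has a line subbundle $\ell$ of degree at least $h$. By adjunction there is a non-zero map $\pi_1^*\ell\to M$. Comparing degrees gives $\deg\ell=h$ and $M=\pi_1^*\ell(x)$ for some $x\in C_1$. So $L$ is one of the bundles considered above.
\end{proof}

It remains to locate the branch points. For Picard curves, the technique of reading them off the fixed points of $\sigma$ on the theta divisor appears in Koike--Weng \cite{KW} and Lario--Somoza \cite{LS}. Nakano \cite{Nakano} uses theta values at fixed points for triple coverings of elliptic curves. Here we use first derivatives.

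\begin{prop}\label{prop:branch}
Let $\cL$ run over the $\sigma$-invariant theta bundles with $k(\cL)=1$ and $Q(\cL)\subset T_{d-1}^*=H^0(N)$. Then $B$ is the union of the base loci on $D$ of the linear systems $Q(\cL)$.
\end{prop}

\begin{proof}
Write $\cL=\cL_L$, so that $\sigma^*L\cong L$ by Lemma~\ref{lem:span}. We have $k(\cL)=1$ if and only if the type of $L$ has one entry $\chi_a=1$, one entry $\chi_c=-1$, and all other entries zero. In that case $Q(\cL)\subset T_{c-a}^*$. So the bundles in the statement are those with $c=a-1$.

For such a bundle, \eqref{eq:block} shows that $q_\alpha$ has divisor $(B-S_a)+Z+Z'$, where $Z\in|L_a\alpha|$ and $Z'\in|K_DL_{a-1}^{-1}\alpha^{-1}|$. Both linear systems belong to general line bundles of degree $h$, so a given point lies on neither $Z$ nor $Z'$ for general $\alpha$. Hence the base locus of $Q(\cL)$ is $B-S_a$, which has degree $e-2\ge1$.

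The sequence $(-1,1,0,\dots,0)$ is a type, and the corresponding divisor $S_a\le B$ of degree $m+2$ is arbitrary. So every point of $B$ lies in one of these base loci.
\end{proof}

These steps combine into the following algorithm.

\noindent\hrulefill
\begin{algorithm}\label{alg}\hfill
\begin{description}
\item[Input:] The polarized Prym variety $(P,\Xi)$ of a triple in $\sfR_h(d,r)$, where $d\ge3$ and $(d,r)\ne(3,3)$.
\item[Output:] The triple $(D,\eta,B)$, up to isomorphism.
\item[Steps:]
\end{description}
\begin{enumerate}
\item Let $\sigma$ be the automorphism of $(P,\Xi)$ that is the identity on $K(\Xi)$ and has trace $1-h+r/(\zeta-1)$ on the tangent space $T$. Let $T_j$ be its $\zeta^j$-eigenspace.
\item List the $\sigma$-invariant theta bundles $\cL$ with $k(\cL)\le3$, together with the spaces $Q(\cL)$.
\item Define $D\subset\PP(T_{d-1})$ as follows.
\begin{enumerate}
\item If $(d,r)\ne(4,4)$, let $\cC\subset T$ be the common zero set of the quadrics in the spaces $Q(\cL)$ with $k(\cL)=2$, and of the partial derivatives of the cubics in the spaces $Q(\cL)$ with $k(\cL)=3$. Let $D$ be the projectivization of the image of $\cC$ in $T_{d-1}$.
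\item If $(d,r)=(4,4)$, let $D$ be the set of annihilators of the spaces $Q(\cL)\subset T_3^*$ that come from $\sigma^2$-invariant theta bundles with $k(\cL)=1$.
\end{enumerate}
\item Let $B$ be the set of points of $D$ at which some space $Q(\cL)\subset T_{d-1}^*$ from Step 2, with $k(\cL)=1$, vanishes identically.
\item Return $D$, the line bundle $\eta=K_D(B)\otimes\cO_D(-1)$, and $B$.
\end{enumerate}
\end{algorithm}
\noindent\hrulefill

\begin{rem}
The search in Step 1 is finite, because a polarized abelian variety has finitely many automorphisms. The list in Step 2 is finite, because $1-\sigma$ is an isogeny of $P$. We assume exact computation with complex numbers and theta series, and we make no claim about precision or running time.
\end{rem}

\begin{proof}[Proof of Algorithm~\ref{alg}]
Step 1 finds the deck transformation, by Proposition~\ref{prop:deck}. The condition $\rk_\cL(\beta)\le1$ is empty for $k(\cL)\le1$. For $k(\cL)=2$ it says that the quadrics in $Q(\cL)$ vanish at $\beta$, and for $k(\cL)=3$ it says that the cubics in $Q(\cL)$ are singular at $\beta$. So, by Theorems~\ref{thm:curve} and~\ref{thm:44}, Step 3 finds the base curve embedded by $N$. Step 4 finds the branch divisor, by Proposition~\ref{prop:branch}. Finally, we have $K_D(B)N^{-1}\cong\eta^d\eta^{1-d}=\eta$.
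\end{proof}

\section{Injectivity of the Prym map and an example}\label{sec:injectivity}

We now show that the pair $(3,3)$ has to be excluded. The construction is modelled on Donagi's tetragonal construction \cite{Donagi}, with a complex reflection group of order $54$ in place of the Weyl group of $D_4$. Faber \cite{Faber} proved the analogous non-injectivity for unramified triple coverings. The case $h=1$ is the family studied by Pirola \cite{Pirola}.

\begin{prop}\label{prop:33}
The map $\Pr_h(3,3)$ is not injective for any $h\ge1$.
\end{prop}

\begin{proof}
For $h=1$, the coverings depend on three parameters. The eigenspaces of $\sigma$ on $T$ have dimensions $1$ and $2$, so the triples $(P,\Xi,\sigma)$ depend on at most $1\cdot2$ parameters. This settles the case $h=1$, and we assume $h\ge2$.

Let $V=\C^3$ have the orthonormal basis $v_n$, $n\in\Z/3\Z$. With $\zeta=\exp(2\pi i/3)$, define unitary maps
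\[
\mx v_n=v_{n+1},\qquad\mz v_n=\zeta^nv_n,\qquad\ms v_n=v_{-n},\qquad\Phi v_n=\frac1{\sqrt{-3}}\sum_l\zeta^{nl}v_l .
\]
A direct computation gives
\[
\Phi^2=-\ms,\qquad\Phi\mx\Phi^{-1}=\mz,\qquad\Phi\mz\Phi^{-1}=\mx^{-1},\qquad(\ms\cdot\mx\ms\cdot\mz\ms)^2=\zeta .
\]
So $\Phi$ normalizes the group $G=\langle\mx,\mz,\ms\rangle$. This group acts transitively on the nine vectors $\zeta^av_n$, and on the three lines $\C v_n$. Each of $\ms$, $\mx^{\pm1}\ms$ and $\mz\ms$ is an involution that fixes one $v_n$ and exchanges the other two lines.

Choose general points $c_0,c_1,\dots,c_{2h+4}\in\PP^1$, and let $j\colon U\to\PP^1$ be the inclusion of their complement. Define a surjection $\mu\colon\pi_1(U)\to G$ by sending standard loops around these points to
\[
\zeta^{-1},\ \ms,\ \mx\ms,\ \mz\ms,\ \ms,\ \mx\ms,\ \mz\ms,\ \ms,\ \dots,\ \ms ,
\]
in this order. The product of these elements is $1$, since the list ends with $2h-2$ copies of $\ms$.

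The actions on the nine vectors and on the three lines give coverings $C\xrightarrow{\pi}D\xrightarrow{f}\PP^1$. The map $f$ is simply branched over $c_1,\dots,c_{2h+4}$, so $D$ has genus $h$. The map $\pi$ is cyclic of degree three. It is branched exactly along $B=f^{-1}(c_0)$, with the same local monodromy at all three points. So we get an element of $\sfR_h(3,3)$. In the same way, $\mu'=\Phi\mu\Phi^{-1}$ gives coverings $C'\to D'\xrightarrow{f'}\PP^1$ and a second element.

These two elements are distinct. Indeed, since $h\ge2$, the maps $f$ and $f'$ are given by the complete linear systems $|B|$ and $|B'|$. An isomorphism $(D,B)\cong(D',B')$ would therefore induce a M\"obius transformation that fixes $c_0$ and permutes the other $c_i$. This must be the identity, so $f$ and $f'$ would be isomorphic coverings. However, the loops around $c_1$ and $c_3$ permute the three lines in the same way under $\mu$, and in different ways under $\mu'$.

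We now compare the Prym varieties. For a $G$-module $W$, write $H(W)=H^1(\PP^1,j_*W)$, where $W$ is viewed as a local system through $\mu$. Let $\Lambda=\bigoplus_n\Z[\zeta]v_n$. The permutation modules on the lines and on the vectors fit into an exact sequence
\[
0\longrightarrow\Z^3\longrightarrow\Z^9\longrightarrow\Lambda\longrightarrow0,
\]
where a line is sent to the sum of its three vectors. The scalar $\zeta^{-1}$ has no invariants in $\Lambda$. The invariants of each involution above are spanned by fixed vectors and by sums of two exchanged vectors. So the sequence stays exact after applying $j_*$. As $H^2(D,\Z)\to H^2(C,\Z)$ is injective, we obtain
\[
H(\Lambda)=H^1(C,\Z)/\pi^*H^1(D,\Z).
\]

Let $Y\to\PP^1$ be the Galois covering defined by $\ker\mu=\ker\mu'$. For a real orthogonal representation $W$ of $G$ we have $H(W)=(H^1(Y,\R)\otimes_\R W)^G$. This space inherits a complex structure and an alternating form from $H^1(Y,\R)$ and the inner product of $W$. For $W=\R^9$ we recover the complex structure of $H^1(C,\R)$ and $|G|$ times its cup product.

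The map $\R^9\to V$ is a similarity on the orthogonal complement of $\R^3$. Hence $H(V)$ is the tangent space of $P$, with its complex structure and with a multiple of its Riemann form that does not depend on $\mu$. The lattice $H(\Lambda)$ is the orthogonal projection of $H^1(C,\Z)$ to this space. By unimodularity, its dual is the period lattice of $P$. Thus $H(V)$ and $H(\Lambda)$ determine $(P,\Xi)$.

Finally, consider the $G$-module
\[
\Lambda_0=\Lambda\cap\Phi^{-1}\Lambda=\Bigl\{\sum a_nv_n\in\Lambda:\ \sum a_n\equiv0\bmod\sqrt{-3}\Bigr\}.
\]
We have $\Phi\Lambda_0=\Lambda_0$, because $\Phi^2\Lambda=\Lambda$. The quotient $\Lambda/\Lambda_0=\FF_3$ is a trivial $G$-module, and each of our involutions fixes some $v_n\notin\Lambda_0$. So $j_*\Lambda/j_*\Lambda_0$ is the constant sheaf $\FF_3$ on $\PP^1\setminus\{c_0\}$, extended by zero. Its cohomology in degrees $0$ and $1$ vanishes, so $H(\Lambda_0)=H(\Lambda)$. The same holds for $\mu'$.

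The unitary map $\Phi$ intertwines $\mu$ with $\mu'$ and preserves $\Lambda_0$. It therefore induces an isomorphism between the two spaces $H(V)$ that respects the complex structures, the forms and the lattices. Hence the two polarized Prym varieties are isomorphic.
\end{proof}

We arrive at the classification.

\begin{theo}\label{thm:main}
Let $h\ge1$ and $d\ge2$, and let $r$ be a positive multiple of $d$. The Prym map $\Pr_h(d,r)$ is injective if and only if
\[
(d,r)\notin\{(2,2),\,(2,4),\,(3,3)\}.
\]
\end{theo}

\begin{proof}
For $d=2$, Naranjo and Ortega \cite[Theorems 1.1 and 1.2]{NO} prove that the map is an embedding if $r\ge6$, and that it has fibres of positive dimension if $r=2$ or $r=4$. The case $(3,3)$ is Proposition~\ref{prop:33}.

In all other cases Algorithm~\ref{alg} applies, and each of its steps is defined in terms of $(P,\Xi)$ alone. So an isomorphism between two polarized Prym varieties commutes with the deck transformations, and its differential maps one embedded curve $D\subset\PP(T_{d-1})$ onto the other. This isomorphism of curves preserves $B$ and $\cO_D(1)$, hence also $\eta$.
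\end{proof}

\bigskip
As an example, take $d=3$ and $r=6$, with $h\geq1$ arbitrary. By Lemmas~\ref{lem:span} and~\ref{lem:split}, the $\sigma$-invariant theta bundles correspond to the decompositions $B=S_1+S_2+S_3$ whose degrees come from a type, up to cyclic rotation. There are $81$ of them.
\begin{center}
\begin{tabular}{ccccl}
type & degrees of the $S_a$ & number & $k(\cL)$ & $Q(\cL)$\\ \hline
$(0,0,0)$ & $2,2,2$ & $30$ & $0$ & constants\\
$(1,-1,0)$ & $0,3,3$ & $20$ & $1$ & linear forms on $T_1$\\
$(-1,1,0)$ & $4,1,1$ & $30$ & $1$ & linear forms on $T_2$\\
$(-2,2,0)$ & $6,0,0$ & $1$ & $2$ & quadrics on $T_2$
\end{tabular}
\end{center}
The quadrics in the last row cut out $D$ as a subset of $\PP(T_2)=\PP^{h+2}$. Each bundle in the third row singles out two of the six branch points.

\begin{rem}
Theorem~\ref{thm:main} does not cover unramified coverings, or cyclic coverings whose local monodromies differ from one branch point to another. We also do not decide whether $\Pr_h(3,3)$ is generically injective for large $h$.
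\end{rem}

\end{document}
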